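\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Add}{\mathcal Add}
\newcommand{\Mult}{\mathcal Mult}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ib}{\mathbf i}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\sqr}{{\sqrt{\,\,\,}}}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{Additive forms on the formal loop space\\ over an arbitrary base.}
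\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapranov and Vasserot proved that, for a smooth complex variety $X$, the transgression is a quasi-isomorphism from the de Rham complex of $X$ in degrees $\geqslant 2$ to the complex of additive forms of positive degree on the formal loop space. We compute the cohomology of the latter complex for a smooth scheme over any commutative ring. The transgression is always injective on cohomology, and its cokernel consists of four explicit sheaves supported over the primes $2$ and $3$. For schemes with arbitrary singularities, the transgression is bijective on cohomology in degrees $\leqslant n$ when $(n+1)!$ is invertible, and this condition cannot be weakened. For a smooth variety over a perfect field of characteristic $p$ we also determine the factorizing functions. The multiplicative ones form the $p$-adic completion of $\Kc_2$.
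\end{abstract}

\tableofcontents
\addtocounter{section}{-1}

\section{Introduction.}

Let $X$ be a scheme of finite type over a commutative ring $k$, and let $\Lc X$ be its space of formal loops \cite{KV1}. By pulling a differential form back along a loop and taking the residue, one obtains the {\em transgression} $\tau$, which turns $(m+1)$-forms on $X$ into $m$-forms on $\Lc X$. A residue does not depend on the coordinate, and it splits into a sum when a pole breaks up into several poles. Forms on $\Lc X$ with these two properties are called {\em additive}. They make up a complex of sheaves $\Add^\bullet_X$ on $X$, and the transgression is a morphism
$$\tau:\ \Omega^{\geqslant 2}_X\lra \Add_X^{\geqslant 1}[-1].$$

Kapranov and Vasserot proved that this is a quasi-isomorphism when $k=\mathbb C$ and $X$ is smooth \cite[Theorem 6.3.1]{KV}. In particular so is its truncation
$$\tau^{[2,3)}:\ \bigl\{\Omega^2_X\to\Omega^{3,\rm cl}_X\bigr\}\lra\bigl\{\Add^1_X\to\Add^{2,\rm cl}_X\bigr\},$$
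which links the classification of chiral differential operators to the geometry of $\Lc X$, cf.\ \cite{KV4}. Their proof starts from the identification of additive functions with closed 2-forms, see \cite{KV3} and \cite[Theorem 6.2.3]{KV}, and applies it to the super-manifold $\Spec\Omega^\bullet_X$. It uses characteristic zero both in the Poincar\'e lemma and in the supersymmetry argument. The purpose of this paper is to find out what remains true without the hypotheses on $k$ and $X$.

\vskip .2cm

Our main result, Theorem \ref{smooth-thm}, gives the complete answer for smooth $X$ and any $k$. For a prime $p$, let $k[p]\subset k$ be the $p$-torsion and let $X^{(p)}$ be the Frobenius twist of $X\otimes k/p$ over $k/p$. For every $m\geqslant1$ there is a canonical exact sequence of Zariski sheaves
$$0\lra\Hc^{m+1}(\Omega_X^{\geqslant2})\buildrel\tau\over\lra\Hc^m(\Add_X^{\geqslant1})\lra\Ec^m\lra0,$$
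where $\Ec^m=0$ for $m\geqslant 5$ and
$$\Ec^1=k[2]\otimes\Omega^1_{X^{(2)}},\quad \Ec^2=\Omega^1_{X^{(2)}},\quad
\Ec^3=k[3]\otimes\Omega^1_{X^{(3)}},\quad \Ec^4=k[2]\otimes\Omega^2_{X^{(2)}}.$$
Thus, in positive relative dimension, the theorem of Kapranov and Vasserot holds if and only if $2$ is invertible in $\Oc_X$ and $\Oc_X$ has no $3$-torsion. It holds, in all degrees, over $\ZZ[1/2]$ and over fields of characteristic $p\geqslant5$, and it fails in characteristics $2$ and $3$. The simplest exceptional forms live on $\Lc\mathbb A^1$:
$$\on{Res}\,v_1dv_2\quad(p=2),\qquad \on{Res}\,(v_1dv_2-v_2dv_1)v_3\quad(p=3).$$
The second one is the Cartan 3-form of the Witt algebra, which has an invariant scalar product in characteristic $3$.

\vskip .2cm

Theorem \ref{singular-thm} removes the smoothness assumption. It implies that, for $n\geqslant2$, the maps $\Hc^i(\tau)$ with $i\leqslant n$ are bijective for {\em all} $k$-schemes of finite type if and only if $(n+1)!$ is invertible in $k$. So $\tau$ is a quasi-isomorphism for all $X$ exactly when $k$ is a $\mathbb Q$-algebra, and $\tau^{[2,3)}$ is one exactly when $6$ is invertible. For singular schemes in characteristic $p$ we find the first degree in which the statement fails, and we prove it in all degrees $i\not\equiv-1,0,1,2 \pmod p$. We do not compute the defect for them.

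\vskip .2cm

The description of additive functions fails in every positive characteristic. For $X$ smooth over a perfect field, Theorem \ref{functions-thm} replaces it by
$$\Add^0_X=\varprojlim_r\,\Omega^1_X/Z_r,\qquad \Mult_X=\varprojlim_r\,\Kc_2/p^r=\varprojlim_r\, W_r\Omega^2_{X,\log}.$$
Here $Z_r$ is the Cartier filtration and $\Mult_X$ is the sheaf of factorizing $\GG_m$-valued functions. Over $\mathbb C$ both $\Add^0_X$ and $\Mult_X$ are isomorphic to $\Omega_X^{2,\rm cl}$.

\vskip .2cm

We therefore reverse the order of \cite{KV} and study forms without passing through functions. A form of positive degree has a tangent vector among its arguments, and this vector can be divided by $t-s$ even when $X$ is singular. Letting $s$ tend to $0$ shows that the polarization of an additive form is the residue of a first order Lagrangian. The device of merging poles comes from \cite[\S6.2]{KV}, and our contracting homotopy is one of the $N=2$ operators of \cite[\S2.3]{KV}. The principle that additivity leads to locality is familiar for functionals of smooth fields, see \cite{BDLR}.

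\vskip .2cm

The paper is arranged as follows. Section 1 contains the definitions and the locality statement. Section 2 studies the complex of Lagrangians. Section 3 lists all additive forms of positive degree in \'etale coordinates. The theorem on functions is proved in Section 4, and the two theorems on forms, which do not depend on it, in Section 5.

\section{Forms on the formal loop space.}

\subsection{Loops and residues.}

Algebras and differential forms are taken over $k$. A {\em graded algebra} is a graded-commutative algebra $R=\bigoplus_{j\geqslant0}R^j$ in which elements of odd degree have square zero. The degree of $b$ is denoted by $|b|$. Completions and series are formed degree by degree.

Let $c=(c_i)_{i\in I}$ be a nonempty finite family in $R^0$. Put
$$P=\prod_i(t-c_i),\qquad \widehat O_c(R)=\varprojlim_N R[t]/P^N,\qquad K_c(R)=\widehat O_c(R)[P^{-1}].$$
An element of $K_c(R)$ has a unique expansion $F=\sum_{l\gg-\infty}F_lP^l$, where the $F_l$ are polynomials in $t$ of degree $<|I|$. It lies in the subalgebra $K_c^\sqr(R)$ if the coefficients of the $F_l$, $l<0$, have nilpotent components in $R^0$. We write $\dot F=dF/dt$. We denote by $\oint F$ the residue of $F\,dt$, that is, the coefficient of $t^{|I|-1}$ in $F_{-1}$.

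We use the standard properties of these objects. They do not change when a point $c_i$ is repeated. If $c=c'\sqcup c''$ is a {\em disjoint} union, meaning that all $c'_i-c''_j$ are invertible, then $K_c=K_{c'}\times K_{c''}$ and $\oint$ is the sum of the two residues. The residue of a 1-form on $R(\!(t)\!)$ is invariant under the changes of variable
\begin{equation}\label{change}
t\mapsto a_0+a_1t+a_2t^2+\cdots,\qquad a_j\in R^0,\quad a_0\text{ nilpotent},\quad a_1\text{ invertible}.
\end{equation}
Finally $\oint\dot F=0$. For $F$ of degree $0$ we also have $\oint F\dot F=0$, since the universal $F$ is defined over a polynomial ring over $\ZZ$.

Let $X=\Spec A$, with $A$ finitely generated. A {\em loop} is a homomorphism $\g:A\to K^\sqr_c(R^0)$. It is an {\em arc} if it takes values in $\widehat O_c(R^0)$. The pairs $(c,\g)$ are the points of the space $\Lc_IX$ over $\mathbb A^I$. The space $\Lc X$ corresponds to a single point $c=0$, for which $K_c(R)=R(\!(t)\!)$.

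\subsection{Additive forms.}

A {\em tangent vector} at $\g$ is a derivation $v:A\to K_c(R)^1$ along $\g$. A pair $(\g,v)$ is the same as a graded homomorphism $\phi:\Omega_A^\bullet\to K^\sqr_c(R)$.

An $m$-form $\xi$ on $\Lc X$ assigns to each loop $\g$ over a commutative algebra $S$ an element $\g^*\xi\in\Omega^m_S$, naturally in $S$. Equivalently, it is a function
$$\phi=(\g,v)\ \mapsto\ \xi(\g,v)\in R^m,$$
natural in the graded algebra $R$. In one direction, $\g^*\xi=\xi(\g,d\g)$, with $d$ applied to the coefficients. In the other, $\g+v$ is a loop over the square-zero extension $R^0\oplus R^1$, and $\xi(\g,v)$ is the image of $(\g+v)^*\xi$ under the homomorphism $\Omega^\bullet_{R^0\oplus R^1}\to R$ given by $r_0+r_1\mapsto r_0$, $d(r_0+r_1)\mapsto r_1$. In the same way, relative $m$-forms on $\Lc_IX$ over $\mathbb A^I$ are natural functions $\xi_I(c,\phi)\in R^m$.

\begin{Defi}\label{additive-def}
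An $m$-form $\xi$ on $\Lc X$ is {\em additive} if it is invariant under \eqref{change} and there are relative $m$-forms $\xi_I$ on the $\Lc_IX$, vanishing on the spaces of arcs, such that:

(a) For $|I|=1$, $\xi_I(c,\phi)$ is the value of $\xi$ on the expansion of $\phi$ in $t-c$.

(b) $\xi_I(c,\phi)$ does not change when the points are relabelled or repeated.

(c) For a disjoint union $c=c'\sqcup c''$ we have $\xi_I(c,\phi)=\xi_{I'}(c',\phi')+\xi_{I''}(c'',\phi'')$, where $\phi',\phi''$ are the components of $\phi$.
\end{Defi}

For $k=\mathbb C$ this is \cite[Definition 6.1.6]{KV} for the curve $\mathbb A^1$; for other curves see Remark \ref{curve-rem}. Additive forms make up a complex $\Add^\bullet(A)$ under the de Rham differential. For any $X$ of finite type, $\Add^\bullet_X$ is the complex of sheaves associated with these complexes on affine open sets.

\subsection{Locality.}

Let $\xi$ be an $m$-form on $\Lc X$, with $m\geqslant1$. Its {\em polarization} $\xi'$ is defined by
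$$\xi(\g,v+\eps w)=\xi(\g,v)+\eps\,\xi'(\g,v;w),\qquad |\eps|=0,\quad\eps^2=0.$$
Naturality gives $\xi'(\g,v;\lambda w)=\lambda\xi'(\g,v;w)$ and $\xi(\g,\lambda v)=\lambda^m\xi(\g,v)$ for $\lambda\in R^0$. Hence
\begin{equation}\label{euler}
\xi'(\g,v;v)=m\,\xi(\g,v).
\end{equation}
A triple $(\g,v,w)$ is a graded homomorphism $\psi$ from $B=\Omega_A^\bullet\otimes_A\Omega_A^\bullet$ to $R(\!(t)\!)^\sqr$.

\begin{prop}\label{locality}
If $\xi$ is additive, there are finitely many $b_\nu,b'_\nu\in B$, with $|b_\nu|+|b'_\nu|=m$, such that for all $\psi$
$$\xi'(\psi)=\sum_\nu\oint\psi(b_\nu)\,\frac{d}{dt}\psi(b'_\nu).$$
\end{prop}

\noindent{\sl Proof:} For $\psi=(\g,v,w)$ with values in $R[[t]]$ put $E(\psi)=\xi'(\g,v;w/t)$. Such $\psi$ are classified by the graded algebra generated by the Taylor coefficients $b[l]$, $b\in B$, $l\geqslant0$, and $E$ is an element of degree $m$ of this algebra. Give $b[l]$ the weight $l$. As $\xi$ is invariant under $t\mapsto\lambda t$, this substitution multiplies $E$ by $\lambda$. So $E$ has weight $1$, that is, $E=\sum b_\nu[0]\,b'_\nu[1]$.

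Now let $\psi$ be arbitrary. Its Taylor expansion $\psi_s$ at $t=s$ takes values in power series over $R(\!(s)\!)$. We must show that $\xi'(\psi)$ is the coefficient of $s^{-1}$ in $E(\psi_s)$.

Take $R'=R[\eps][[s]]$ and $c=(0,s)$. The algebra $R'[t]/P^N$ is $s$-adically complete, and $t^{2N}$ is divisible by $s$ in it. This gives a homomorphism $R[[t]]\to\widehat O_c(R')$ and, since $t$ divides $P$, a homomorphism $R(\!(t)\!)^\sqr\to K_c^\sqr(R')$. We can therefore form
$$\xi_{\{1,2\}}\Bigl(c,\ \g,\ v+\frac{\eps w}{t-s}\Bigr)\in R'.$$
After inverting $s$ the two points are disjoint. Applying (a) and (c) and taking the coefficient of $\eps$, we get
\begin{equation}\label{regular}
\xi'\Bigl(\g,v;\frac{w}{t-s}\Bigr)+E(\psi_s)\ \in\ R[[s]].
\end{equation}
In the first term $1/(t-s)$ is expanded in powers of $t$. It equals $-z/(1-zt)$ with $z=s^{-1}$, and the vector $w/(1-zt)$ is defined over $R[z]$. So the first term is a polynomial in $z$, congruent to $-z\,\xi'(\psi)$ modulo $z^2$. The vanishing of the coefficient of $s^{-1}$ in \eqref{regular} is the required equality. \qed

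\section{Lagrangians and the transgression.}

\subsection{The complex of Lagrangians.}

Write $\Omega=\Omega_A^\bullet$, and let $\delta:\Omega\to V$ be the universal derivation of degree $0$ into a graded $\Omega$-module. One should think of $\delta$ as $d/dt$. The de Rham differential extends to $V$ by
$$d(b\,\delta b')=db\,\delta b'+(-1)^{|b|}b\,\delta db'.$$
Let $\iota:\Omega\to V$ be the derivation of degree $-1$ with $\iota(a)=0$ and $\iota(da)=\delta a$ for $a\in A$. The universal property, applied to $\iota$ and to the derivation $b\mapsto|b|\,b$, gives maps $h:V\to V$ and $\mu:V\to\Omega$:
$$h(b\,\delta b')=(-1)^{|b|}b\,\iota b',\qquad \mu(b\,\delta b')=|b'|\,bb'.$$
They satisfy
\begin{equation}\label{relations}
\begin{gathered}
d\delta=\delta d,\qquad d\iota+\iota d=\delta,\qquad dh+hd=1,\\
h\delta=\iota,\qquad h\iota=0,\qquad \mu\iota=0,\qquad \mu\delta=m\ \text{ on }\Omega^m.
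\end{gathered}
\end{equation}
Indeed, $d\iota+\iota d$ is a derivation which agrees with $\delta$ on $a$ and $da$. The map $dh+hd$ is $\Omega$-linear and sends $\delta b$ to $d\iota b+\iota db=\delta b$. The other relations follow from the definitions and the inclusion $\iota\Omega\subset\Omega\cdot\delta A$.

\begin{lem}\label{acyclic}
The quotient $\overline Q=V/(\delta\Omega+\iota\Omega)$ is a contractible complex, and $\overline Q{}^0=0$.
\end{lem}

\noindent{\sl Proof:} By \eqref{relations}, both $d$ and $h$ preserve $\delta\Omega+\iota\Omega$. Also $V^0=\iota\Omega^1$. \qed

\subsection{Residues of Lagrangians.}

Put $Q=V/\delta\Omega$. The formula
$$\rho(b\,\delta b')(\phi)=\oint\phi(b)\,\frac d{dt}\phi(b')$$
makes sense on every $\Lc_IX$. By the properties of the residue it defines a map $\rho:Q^m\to\Add^m(A)$. This map commutes with $d$, because $\phi=(\g,d\g)$ does. The {\em transgression} is
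$$\tau=\rho\,\iota:\ \Omega^{m+1}\lra\Add^m(A).$$
In other words, $\g^*\tau(\omega)$ is the coefficient of $dt/t$, written on the left, in the pullback of $\omega$ by $\g$. With this choice of sign $d\tau=-\tau d$, so $\tau$ is a morphism of complexes into $\Add^\bullet[-1]$.

\begin{prop}\label{invertible}
If $m\geqslant1$ is invertible in $k$, then $\rho:Q^m\to\Add^m(A)$ is bijective and $\delta:\Omega^m\to V^m$ is injective.
\end{prop}

\noindent{\sl Proof:} The last claim follows from $\mu\delta=m$. Setting $w=v$ in Proposition \ref{locality} and using \eqref{euler}, we see that $m\xi$ is in the image of $\rho$ for any additive $\xi$.

For injectivity, let $R=\Omega\oplus V$ be the square-zero extension, and consider the homomorphism $\phi(b)=(1+\eps/t)^{|b|}(b+t\,\delta b)$ over $R[\eps]$. Then
$$\rho(b\,\delta b')(\phi)=\eps\bigl(m\,b\,\delta b'-|b'|\,\delta(bb')\bigr).$$
So $\rho(\theta)(\phi)=\eps(m\theta-\delta\mu\theta)$ for $\theta\in V^m$; this is the Euler--Lagrange expression of $\theta$. If $\rho(\theta)=0$, then $\theta=\delta(\mu\theta/m)$. \qed

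\begin{rem}\label{curve-rem}
The proof of Proposition \ref{locality} uses only the invariance under $t\mapsto\lambda t$ and the merging of two points inside a formal disk. On the other hand, residues of Lagrangians make sense on any smooth curve. So, over $\mathbb C$, every choice of the curve in \cite{KV} leads to the same additive forms of positive degree.
\end{rem}

\section{Additive forms in \'etale coordinates.}

In this section $A$ is \'etale over $k[x_1,\dots,x_n]$ and $m\geqslant1$. Notation such as $\g=x+ut$ stands for the loop with these coordinates which lifts the identity of $A$.

For a prime $p$, let $A^{(p)}\subset A/p$ be the $k$-span of the $p$th powers. The relative Frobenius identifies it with the coordinate ring of $X^{(p)}$, and $A/p$ is free over it on the monomials $\prod x_i^{a_i}$, $0\leqslant a_i<p$. Hence $A^{(p)}$ is the kernel of $d$ on $A/p$. As $A$ is flat over $k$, we also get
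$$T_p:=\{b\in A:\ pb=0,\ db=0\}=k[p]\otimes_kA^{(p)}.$$

\subsection{Components of an additive form.}

A tangent vector is now an arbitrary $n$-tuple of series $v(x_i)$. Once the order of the pole is bounded, their coefficients are independent variables of degree $1$, and $\xi(\g,v)$ is an element of the exterior algebra on these variables. Thus $m$-forms are the same as natural alternating $R$-multilinear functions $\xi_\g(v_1,\dots,v_m)$ of $v_j\in R(\!(t)\!)^n$, for commutative algebras $R$. The correspondence is
$$\xi\Bigl(\g,\sum\theta_jv_j\Bigr)=\theta_1\cdots\theta_m\,\xi_\g(v_1,\dots,v_m)\quad\text{in }R\otimes\Lambda[\theta_1,\dots,\theta_m].$$
The same holds on $\Lc_IX$. For a sequence $\ib=(i_1,\dots,i_m)$ put
$$\xi_\ib(f_1,\dots,f_m)=\xi_\g(f_1e_{i_1},\dots,f_me_{i_m}),\qquad f_j\in R(\!(t)\!),$$
where $e_1,\dots,e_n$ is the standard basis. Giving $\xi$ amounts to giving multilinear components $\xi_\ib$ for the non-decreasing $\ib$, subject to the condition
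\begin{equation}\label{alternating}
\xi_\ib=0\quad\text{whenever } f_j=f_l\text{ for some } j\neq l\text{ with } i_j=i_l.
\end{equation}

Let $W_m$ be the quotient of $\Omega^1_A\oplus A^m$ by the elements $(db;b,\dots,b)$, $b\in A$. A class $[\alpha;b_1,\dots,b_m]\in W_m$ defines the functional
\begin{equation}\label{functional}
\oint\Bigl(\alpha(\dot\g)\,f_1\cdots f_m+\sum_j\g(b_j)\,f_1\cdots\dot f_j\cdots f_m\Bigr).
\end{equation}
For $j<l$ and $b\in A$, let $\langle b\rangle_{jl}$ be the class with $b_j=-b$, $b_l=b$, and all other entries zero. Its functional vanishes for $f_j=f_l$. For $g\in A$ put
$$q(g)=[g\,dg;0,g^2]\in W_2.$$
Its functional is $\oint F_1\dot F_2$ with $F_j=\g(g)f_j$, so it vanishes for $f_1=f_2$. Both vanishing statements hold for any family of points $c$.

\begin{lem}\label{W-lemma}
(a) A class in $W_m$ is determined by its functional.

(b) For $m\geqslant3$, the classes whose functionals vanish for $f_j=f_l$ are the $\langle b\rangle_{jl}$.

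(c) Let $W\subset W_2$ consist of the classes whose functionals vanish for $f_1=f_2$. Then $[\alpha;0,b]\mapsto b \bmod 2$ is an isomorphism $W/\langle A\rangle_{12}\to A^{(2)}$.
\end{lem}

\noindent{\sl Proof:} For any index $r$ we may normalize a class so that $b_r=0$. Since $f_r$ is arbitrary, the functional can then vanish only if the coefficient of $f_r$ in the integrand does. For $\g=x+ut$ and $f_j=1+\lambda_jt$ over $A[u,\lambda]$, the value of this coefficient at $t=0$ is $\alpha(u)+\sum_{j\neq r}b_j\lambda_j$. This proves (a). Taking $r\neq j,l$ and $\lambda_j=\lambda_l$ proves (b).

Let $[\alpha;0,b]\in W$. Its functional is skew-symmetric, so $[2\alpha;b,b]=0$ by (a), that is, $2\alpha=db$. Hence $b\bmod2$ lies in $A^{(2)}$. The map in (c) kills $\langle g\rangle_{12}=[dg;0,2g]$, and the classes $q(g)$ show that it is surjective.

Suppose $b\in2A$. After subtracting an element of $\langle A\rangle_{12}$ we have $b=0$ and $2\alpha=0$. Write $\alpha=\sum\alpha_idx_i$, and take $f_1=f_2=1/t$ and $\g=x+ut$. We get $\sum\partial_j\alpha_i\,u_iu_j=0$, so $\partial_i\alpha_i=0$ and $\partial_j\alpha_i=\partial_i\alpha_j$. Expand $\alpha_i=\sum_Sc_{i,S}\,x^S$ in square-free monomials, with $c_{i,S}\in T_2$. The first equation says that $c_{i,S}=0$ for $i\in S$. The second says that, for $i\notin S$, the element $c_{i,S}=c_{S\cup\{i\}}$ depends only on $S\cup\{i\}$. So $\alpha=dg$ for $g=\sum_{S\neq\varnothing} c_Sx^S$. As $2g=0$, our class is $\langle g\rangle_{12}$. \qed

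\begin{prop}\label{components}
We have $\Add^m(A)=\bigoplus_\ib W_\ib$, where $\ib$ runs over non-decreasing sequences and $W_\ib\subset W_m$ consists of the classes satisfying \eqref{alternating}. The map $\tau:\Omega^{m+1}\to\Add^m(A)$ is injective.
\end{prop}

\noindent{\sl Proof:} Apply Proposition \ref{locality} with $w=\theta_1f_1e_{i_1}$ and $v=\sum_{j\geqslant2}\theta_jf_je_{i_j}$. The left side is $\theta_1\cdots\theta_m\,\xi_\ib$. Each $\psi(b)$ is a sum of terms $\g(a)\prod_{j\in J}\theta_jf_j$, so $\xi_\ib$ has the form \eqref{functional}.

Conversely, \eqref{functional} makes sense for every family $c$. By Lemma \ref{W-lemma}(b),(c) and the remarks before it, a class in $W_\ib$ satisfies \eqref{alternating} for every $c$. So it defines forms $\xi_I$, and these satisfy Definition \ref{additive-def} by the properties of the residue.

Finally, $\tau(\omega)_\g(v_1,\dots,v_m)=\oint\omega(\dot\g,v_1,\dots,v_m)$, and $[\alpha;0,\dots,0]$ is zero only for $\alpha=0$. \qed

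\subsection{The exceptional forms.}

The $\Omega$-module $V$ is free on the $\delta x_i$ and $\delta dx_i$. Decompose it according to the indices of the $dx_i$ which occur, counting $\delta dx_i$ as an occurrence. This gives $Q^m=\bigoplus Q_\ib$ up to a filtration: we let $V_\ib$ be the span of the monomials with index sequence $\ib$, note that $\delta(b\,dx_{i_1}\cdots dx_{i_m})\in V_\ib$, and so obtain an honest direct sum, with $\rho(Q_\ib)\subset W_\ib$.

\begin{prop}\label{list}
The map $\rho:Q_\ib\to W_\ib$ is bijective except in the following cases.

(a) For $\ib=(i,i)$ its kernel is $T_2\cdot dx_i\,\delta dx_i$ and its cokernel is $A^{(2)}$.

(b) For $\ib=(i,i,i)$ we have $Q_\ib=0$ and $W_\ib=\langle T_3\rangle_{12}\simeq T_3$.

(c) For $\ib=(i,i,j,j)$ with $i<j$ we have $Q_\ib=0$ and $W_\ib=\langle T_2\rangle_{12}\simeq T_2$.
\end{prop}

\noindent{\sl Proof:} Call $\{j,l\}$ a {\em repetition} if $j<l$ and $i_j=i_l$. If there is none, then $V_\ib=\Omega^1_A\oplus A^m$ and $\delta(b\,dx_{i_1}\cdots dx_{i_m})=(db;b,\dots,b)$. So $Q_\ib=W_m=W_\ib$.

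If there is exactly one repetition $\{j,l\}$, then $Q_\ib$ is free of rank one over $A$, and $\rho$ is the map $b\mapsto\langle b\rangle_{jl}$. It is injective for $m\geqslant3$ and has kernel $T_2$ for $m=2$. Its cokernel is given by Lemma \ref{W-lemma}(b),(c).

If there are several repetitions, then $Q_\ib=0$. For any two of them, an element of $W_\ib$ can be written as $\langle b\rangle_{jl}=\langle b'\rangle_{j'l'}$. The two representatives differ by $(0;a,\dots,a)$ with $da=0$. If some index lies outside $\{j,l,j',l'\}$, then $a=0$, and hence $b=0$. So $W_\ib=0$ unless any two repetitions cover $\{1,\dots,m\}$, which leaves the cases (b) and (c).

In case (b), the equality $\langle b\rangle_{12}=\langle b'\rangle_{23}$ reads $(-b,b+b',-b')=(a,a,a)$. It is equivalent to $b=b'\in T_3$, and then also $\langle b\rangle_{12}=\langle-b\rangle_{13}$. In case (c), the equality $\langle b\rangle_{12}=\langle b'\rangle_{34}$ reads $(-b,b,b',-b')=(a,a,a,a)$, which is equivalent to $b=b'\in T_2$. \qed

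\vskip .2cm

Let $\Ec^m$ be the sheaves defined in the Introduction. We regard them as sheaves on $X$.

\begin{cor}\label{canonical}
On any smooth $k$-scheme, the kernel of $\rho:Q^m\to\Add^m$ is canonically $\Ec^1$ for $m=2$, and is zero for the other $m\geqslant1$. Its cokernel is zero for $m=1$, and is canonically $\Ec^m$ for $m\geqslant2$.
\end{cor}

\noindent{\sl Proof:} We only need to describe the identifications of Proposition \ref{list} without coordinates. Write $\beta^{(p)}$ for the form on $X^{(p)}$ obtained from a form $\beta$ by base change.

For the kernel we use $\lambda\otimes\beta^{(2)}\mapsto\lambda\,\beta\,\delta\beta$, with $\lambda\in k[2]$ and $\beta\in\Omega^1$. This is well defined, because $(g\beta)\,\delta(g\beta)=g^2\beta\,\delta\beta$ and $\beta\,\delta\beta'+\beta'\delta\beta\equiv\delta(\beta\beta')$ modulo $2$.

For the cokernel, write an additive form as
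$$\oint\Bigl(a(\dot\g,v_1,\dots,v_m)+\sum_jb_j(v_1,\dots,\dot v_j,\dots,v_m)\Bigr).$$
The differences $b_j-b_l$ are determined by the form, by Lemma \ref{W-lemma}(a). They are tensors on $X$, since a change of coordinates contributes to $\dot v_j$ an extra term which contains $\dot\g$. For $m=2,3,4$ respectively, consider the polynomial functions of tangent vectors
$$(b_2-b_1)(v,v)\bmod 2,\qquad (b_1-b_2)(v,v,v),\qquad (b_1-b_3)(v,v,w,w).$$
They vanish on the image of $\rho$. Indeed, there each $b_j$ is alternating in the arguments other than the $j$th, and $b_1(v,v)=-b_2(v,v)$ if $m=2$. On the forms $q(g)$, $\langle b\rangle_{12}$, $\langle b\rangle_{12}$ of cases (a), (b), (c) they are equal to
$$g^2\,dx_i(v)^2,\qquad b\,dx_i(v)^3,\qquad b\,(dx_i\,dx_j)(v,w)^2.$$
So they identify the cokernel with $\Ec^m$, embedded into polynomial functions by sending $\beta^{(p)}$ to the $p$th power of the function $\beta$. \qed

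\section{Factorizing functions in characteristic $p$.}

In this section $k$ is a perfect field of characteristic $p$, the scheme $X$ is smooth, and $G$ is $\GG_a$ or $\GG_m$. A $G$-valued function on $\Lc X$ is {\em factorizing} if it satisfies Definition \ref{additive-def} with the group law of $G$ in place of addition. We denote these functions by $\Fc$, so that $\Fc=\Add^0_X$ for $\GG_a$ and $\Fc=\Mult_X$ for $\GG_m$. In both cases $\Phi(f)=f^p$ is an endomorphism of $\Fc$. Put $Df=df$, respectively $Df=df/f$. This is an additive 1-form. We work on affine open sets with \'etale coordinates.

\subsection{Frobenius descent.}

\begin{lem}\label{descent}
$\Fc$ is a sheaf. The map $\Phi$ is injective, its image is the kernel of $D$, and $\Fc=\varprojlim\Fc/\Phi^r\Fc$.
\end{lem}

\noindent{\sl Proof:} We first describe functions on $\Lc_IX$. By \'etaleness, an arc is given by its reduction modulo $P$ together with arbitrary terms $F_l$, $l>0$, in the expansions of its coordinates. The reductions are the points of a Weil restriction of $X$, which is affine and smooth over $\mathbb A^I$. So arcs are classified by a polynomial ring $B_I$ over a smooth $k[c]$-algebra. This ring is normal, and $\Delta=\prod_{i\neq j}(c_i-c_j)$ is not a zero-divisor in it.

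Any loop becomes an arc modulo a nilpotent ideal $J\subset R$, since $A$ is finitely generated. By \'etaleness again, a loop is the same as an arc together with polar parts of the coordinates having nilpotent coefficients. Thus a function on $\Lc_IX$ is a compatible family of elements of the reduced rings $B_I[[z]]$, where $z$ is the finite set of polar coefficients up to a given order.

In particular $f_I$ is determined by its restriction to $\Delta\neq0$, and hence by $f$. This is also true over open subsets of $\Spec B_I$. Now fix an open cover of $X$. Near a point of $\Spec R$, group together the $c_i$ which coincide at that point. This splits any loop into a disjoint union of loops, each lying in one member of the cover. So the functions $f_I$ on the members of the cover glue, and $\Fc$ is a sheaf.

Reducedness shows that $\Phi$ is injective, and clearly $D\Phi=0$. If $Df=0$, then all partial derivatives of $f$ vanish, so $f=g^p$ for a function $g$ on $\Lc X$. By (a) and (c), $f_I$ is then a $p$th power in $B_I[\Delta^{-1}][[z]]$. Normality of $B_I$, applied to each coefficient, gives $f_I=g_I^p$ with $g_I\in B_I[[z]]$. The identities required of $g$ and the $g_I$ hold after raising to the $p$th power. They are identities in reduced rings (for the invariance we adjoin the parameters of \eqref{change}), so they hold. Thus $g\in\Fc$.

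Finally, let $\g$ be a loop which is an arc modulo $J$. If $J^{p^r}=0$, every local section of $\Phi^r\Fc$ is trivial on $\g$. So $\Fc\to\varprojlim\Fc/\Phi^r\Fc$ is injective. Moreover, for a section $(f_r)$ of the limit, the values on $\g$ of local lifts of $f_r$ do not depend on the lifts or on $r\gg0$. They glue to a factorizing function $f$. To see that $f$ maps to $f_r$, we may work locally and assume that $f_r$ is trivial. As $\Phi$ is injective, our section is then the image under $\Phi^r$ of another section of the limit, so $f\in\Phi^r\Fc$. \qed

\vskip .2cm

Let $C$ be the Cartier operator on closed forms on $X$. Recall that the inverse operator $C^{-1}:\Omega^j_R\to\Omega^j_R/d\Omega_R^{j-1}$, given by $a\mapsto a^p$ and $da\mapsto a^{p-1}da$, exists for every $k$-algebra $R$. For a loop $\g$ over $R$ and a closed form $\omega$ on $X$ we have
\begin{equation}\label{cartier}
\g^*\tau(\omega)\equiv C^{-1}\g^*\tau(C\omega)\quad\text{modulo exact forms.}
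\end{equation}
Indeed, the residue of an exact form is exact, so it is enough to see that the residue commutes with $C^{-1}$ on forms $a_0\,da_1\cdots da_j$ with $a_i\in R(\!(t)\!)$. Only finitely many coefficients matter, so we may work in $R[t^{\pm1}]$. There, for $\beta\in\Omega^\bullet_R$, the operator $C^{-1}$ sends $t^l\beta$ to $t^{pl}C^{-1}\beta$ and $t^l\frac{dt}t\beta$ to $t^{pl}\frac{dt}tC^{-1}\beta$.

\begin{lem}\label{tangential}
For $f\in\Fc$ we have $Df=\tau(\omega)$ with a unique closed 2-form $\omega$. It satisfies $C\omega=0$ if $G=\GG_a$, and $C\omega=\omega$ if $G=\GG_m$.
\end{lem}

\noindent{\sl Proof:} By Proposition \ref{components}, $(Df)_\g(v)=\oint a(\dot\g,v)$ for a 2-tensor $a$. Invariance of $f$ under $t\mapsto t+\eps t^3$ gives $\oint t^3a(\dot\g,\dot\g)=0$. For $\g=x+u/t$ over $A[u]/(u)^3$ this reads $a(u,u)=0$. So $a$ is a 2-form $\omega$. It is unique and closed because $\tau$ is injective.

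Put $\omega'=C\omega$, respectively $\omega'=C\omega-\omega$. Since $df$ is exact and $df/f$ is fixed by $C^{-1}$, formula \eqref{cartier} gives $C^{-1}\g^*\tau(\omega')=0$ for all $\g$. Take
$$H=A[u,w],\qquad R=H/(u_1^p,\dots,u_n^p),\qquad \g=x+u/t+wt.$$
By Cartier's theorem, $C^{-1}$ identifies $\Omega^1_H$ with a submodule of the $H^p$-module $\Omega^1_H/dH$. This is a direct summand, since the quotient $d\Omega^1_H$ is projective. Reducing modulo the $u_i^p$, we see that $C^{-1}:\Omega^1_H/(u)\to\Omega^1_R/dR$ is injective. So $\g^*\tau(\omega')$ vanishes modulo $(u)$. But it is congruent to $\omega'(w,du)$ modulo $(u)$. Hence $\omega'=0$. \qed

\subsection{Functions and $K_2$.}

Define subsheaves $Z_r\subset\Omega^1_X$ by $Z_0=\Omega^1_X$ and $Z_{r+1}=\{\eta:d\eta=0,\ C\eta\in Z_r\}$.

Let $\Kc_2$ be the Zariski sheaf of Quillen's groups $K_2$. We use the theorems of Bloch--Kato--Gabber and Geisser--Levine in the following form \cite[Theorem 5.1]{M}. The sheaf $\Kc_2/p^r$ is locally generated by symbols, and $\{a,b\}\mapsto d\log[a]\,d\log[b]$ identifies it with the logarithmic de Rham--Witt sheaf $W_r\Omega^2_{X,\log}$. For $r=1$ the latter is the sheaf $\Omega^2_{X,\log}$ of closed 2-forms with $C\omega=\omega$, see \cite[0.2.4.2]{I}.

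The localization sequence \cite{TT}, the direct image and the determinant give a homomorphism
$$K_2\bigl(K_c(R)\bigr)\lra K_1\bigl(\widehat O_c(R)\text{ on }\{P=0\}\bigr)\lra K_1(R)\lra R^\times.$$
It is natural in $R$ and depends only on the topological $R$-algebra $\widehat O_c(R)$. It is trivial on $K_2(\widehat O_c(R))$ and multiplicative for disjoint unions. Composing it with pullback along loops, we obtain a morphism $\sigma:\Kc_2\to\Mult_X$.

By \cite[Theorem 7.2]{OZ}, the value of $\sigma\{a,b\}$ on a point $\g$ of $\Lc X$ is, up to inversion, the Contou-Carr\`ere symbol of $\g(a)$ and $\g(b)$. Replacing $\sigma$ by its inverse if necessary, we have
\begin{equation}\label{symbol}
D\sigma\{a,b\}=\tau(d\log a\ d\log b).
\end{equation}
Indeed, it is enough to check this on $\Lc(\GG_m^2)$ over $\ZZ$, where forms have no torsion. Over $\mathbb Q$ it follows by differentiating the formula $\exp\oint\log(F)\,\dot F'/F'$ for the symbol of two units $F,F'$, the constant factor of $F$ being omitted \cite[\S2]{OZ}.

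\begin{thm}\label{functions-thm}
Let $X$ be smooth over a perfect field of characteristic $p$. Then $\tau$ and $\sigma$ induce isomorphisms of sheaves
$$\varprojlim_r\,\Omega^1_X/Z_r\ \simeq\ \Add^0_X,\qquad \varprojlim_r\,\Kc_2/p^r\ \simeq\ \Mult_X.$$
\end{thm}

\noindent{\sl Proof:} Let $G=\GG_a$. By Lemmas \ref{descent} and \ref{tangential}, the map $f\mapsto\omega$ embeds $\Fc/\Phi\Fc$ into the sheaf $d\Omega^1_X$ of locally exact 2-forms. It sends $\tau(\eta)$ to $-d\eta$. So $\tau$ induces an isomorphism $Z_0/Z_1\to\Fc/\Phi\Fc$. By \eqref{cartier} we have $\tau(\eta)=\Phi^r\tau(C^r\eta)$ for $\eta\in Z_r$. The maps $C^r:Z_r/Z_{r+1}\to Z_0/Z_1$ and $\Phi^r:\Fc/\Phi\Fc\to\Phi^r\Fc/\Phi^{r+1}\Fc$ are isomorphisms. Hence $\Omega_X^1/Z_r\simeq\Fc/\Phi^r\Fc$ for all $r$.

Let $G=\GG_m$. The same lemmas embed $\Fc/\Phi\Fc$ into $\Omega^2_{X,\log}$. By \eqref{symbol}, the composition $\Kc_2/p\to\Fc/\Phi\Fc\to\Omega^2_{X,\log}$ is the isomorphism $d\log$. So the first arrow is an isomorphism. Here $\Phi$ is multiplication by $p$ in the group $\Fc$, and it is injective. Induction on $r$ gives $\Kc_2/p^r\simeq\Fc/\Phi^r\Fc$.

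In both cases we pass to the limit by Lemma \ref{descent}. \qed

\section{The transgression on de Rham complexes.}

\subsection{Smooth schemes.}

\begin{thm}\label{smooth-thm}
Let $X$ be smooth over a commutative ring $k$. For every $m\geqslant1$ there is a canonical exact sequence
$$0\lra\Hc^{m+1}(\Omega_X^{\geqslant2})\buildrel\tau\over\lra\Hc^m(\Add_X^{\geqslant1})\lra\Ec^m\lra0,$$
where $\Ec^m=0$ for $m\geqslant5$ and
$$\Ec^1=k[2]\otimes\Omega^1_{X^{(2)}},\quad \Ec^2=\Omega^1_{X^{(2)}},\quad
\Ec^3=k[3]\otimes\Omega^1_{X^{(3)}},\quad \Ec^4=k[2]\otimes\Omega^2_{X^{(2)}}.$$
\end{thm}

\noindent{\sl Proof:} Put $N^m=\Add^m_X/\tau\Omega^{m+1}_X$ for $m\geqslant1$. Since $\tau$ is injective, the induced map $\overline Q\to N$ has the same kernel and cokernel as $\rho$ in positive degrees. Corollary \ref{canonical} gives an exact sequence of complexes
$$0\lra\Ec^1[-2]\lra\overline Q\lra N\lra\{\Ec^2\to\Ec^3\to\Ec^4\}\lra0,$$
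the last complex lying in degrees $2,3,4$. Its differentials vanish, because $\Ec^3$ is killed by $3$ and the other two terms by $2$. As $\overline Q$ is acyclic by Lemma \ref{acyclic}, its image in $N$ has cohomology $\Ec^1$ in degree $1$ and no other. Hence $\Hc^m(N)=\Ec^m$ for all $m\geqslant1$.

It remains to show that the connecting maps of the long exact sequence vanish. So we must represent the local sections of $\Hc^m(N)$ by closed additive forms. We use \'etale coordinates.

For $m=1$ and $b\in T_2$, we have $d(b\,dx_i\,\delta x_i)=-b\,dx_i\,\delta dx_i$, which lies in the kernel of $\rho$. So the forms $\rho(b\,dx_i\,\delta x_i)$ are closed, and their classes generate $\Hc^1(N)$.

For $m=2$, regard $q(g)$ as an element of $W_{(i,i)}$. We claim that
$$q(g)-\rho(g\,dg\,dx_i\,\delta x_i)$$
is closed. It is pulled back from the polynomial ring $\ZZ[x_i,g]$. There the additive 3-forms have no torsion, by Proposition \ref{list}. Also $2q(g)=\rho(g^2dx_i\,\delta dx_i)$. The claim follows, because both $g^2dx_i\,\delta dx_i$ and $2g\,dg\,dx_i\,\delta x_i$ have differential $2g\,dg\,dx_i\,\delta dx_i$.

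For $m=3,4$, let $\xi=\langle b\rangle_{12}$ be as in Proposition \ref{list}(b),(c). For a loop with coordinates $\sum_lx_{i,l}t^l$, the form $\g^*\xi$ is a sum of products of the $dx_{i,l}$, with coefficients which are integer multiples of Laurent coefficients of $\g(b)$. These coefficients have zero differential, since $db=0$. So $\xi$ is closed. \qed

\begin{cor}\label{smooth-cor}
Let $X$ be smooth over $k$, everywhere of positive relative dimension. Then $\tau^{[2,3)}$ is a quasi-isomorphism if and only if $2$ is invertible in $\Oc_X$. The morphism $\tau:\Omega^{\geqslant2}_X\to\Add^{\geqslant1}_X[-1]$ is a quasi-isomorphism if and only if, in addition, $\Oc_X$ has no $3$-torsion.
\end{cor}

\noindent{\sl Proof:} We have $\Ec^2=0$ if and only if $X^{(2)}$ is empty, and then $\Ec^1=\Ec^4=0$. Locally, both $\Ec^3$ and the $3$-torsion of $\Oc_X$ are sums of a positive number of copies of $T_3$. \qed

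\vskip .2cm

Combining this with Theorem \ref{functions-thm} and \eqref{symbol}, we obtain a multiplicative version.

\begin{cor}
For $X$ smooth over a perfect field of characteristic $p\geqslant5$, the maps $\sigma$ and $\pm\tau$ define a quasi-isomorphism
$$\bigl\{\varprojlim\Kc_2/p^r\buildrel d\log\over\lra\Omega^2_X\to\Omega^3_X\to\cdots\bigr\}\lra
\bigl\{\Mult_X\buildrel D\over\lra\Add^1_X\to\Add^2_X\to\cdots\bigr\}.$$
\end{cor}

\subsection{Arbitrary schemes.}

For $i\geqslant2$ consider the map $\Hc^i(\tau):\Hc^i(\Omega^{\geqslant2}_X)\to\Hc^{i-1}(\Add^{\geqslant1}_X)$.

\begin{thm}\label{singular-thm}
(a) Suppose that the nonzero integers among $i-2$, $i-1$, $i$, $i+1$ are invertible in $k$. Then $\Hc^i(\tau)$ is bijective for every $k$-scheme $X$ of finite type.

(b) Suppose that a prime $p$ is not invertible in $k$. Then there is an affine $k$-scheme of finite type for which $\Hc^i(\tau)$ is not surjective in degree $i=\max(2,p-1)$.
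\end{thm}

\noindent{\sl Proof of (a):} We argue with sections over an affine open set, using Proposition \ref{invertible} and the relations \eqref{relations}.

Let $\xi=\rho(\theta)$ be a closed additive $(i-1)$-form. Then $d\theta=\delta\omega$ for some $\omega\in\Omega^i$. We have $\delta d\omega=0$, so $d\omega=0$. Further,
$$\theta=hd\theta+dh\theta=\iota\omega+dh\theta,\qquad\text{so}\qquad\xi=\tau(\omega)+d\rho(h\theta).$$
This proves surjectivity for $i\geqslant3$. For $i=2$ we have $h\theta=\iota\eta$ with $\eta\in\Omega^1$, and $\xi=\tau(\omega-d\eta)$.

Now let $\omega\in\Omega^i$ be closed, with $\tau(\omega)$ trivial in cohomology. Then $\iota\omega=d\theta+\delta\alpha$ with $\theta\in V^{i-2}$ and $\alpha\in\Omega^{i-1}$, where $\theta=0$ if $i=2$. Applying $d$ gives $\delta\omega=\delta d\alpha$, so $\omega=d\alpha$. If $i=2$, applying $\mu$ to $\iota\omega=\delta\alpha$ gives $\alpha=0$. This proves injectivity.

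\vskip .2cm

For (b) we need a form which is not detected by its contractions. The construction extends to odd $p$ the classical example of a module in characteristic $2$ whose antisymmetrization map $\Lambda^2M\to M\otimes M$ is not injective, cf.\ the exercises to \cite[Ch.~III, \S7]{B}.

\begin{lem}\label{example}
Let $\kappa$ be a field of odd characteristic $p$. There are a finitely generated $\kappa$-algebra $A$ and a form $\eta\in\Omega_A^{p-1}$ with $d\eta\neq0$ and $\iota d\eta=0$.
\end{lem}

\noindent{\sl Proof of the lemma:} Let $\Lambda$ be the exterior algebra over $\kappa$ on generators $\theta_i,e_i$ for $1\leqslant i\leqslant2p-1$ and $\epsilon_j$ for $1\leqslant j\leqslant p$. The elements $y_i=\theta_ie_i$ are central, of square zero. Let $s_l$ be their $l$th elementary symmetric function. Then $s_1^{p-1}=(p-1)!\,s_{p-1}$ and $s_1s_{p-1}=p\,s_p=0$.

Let $S\subset\Lambda$ be the commutative algebra spanned by the even monomials in the $\theta_i$ and $\epsilon_j$. The subalgebra $S[e]\subset\Lambda$ is the exterior algebra over $S$ on the $e_i$. It contains
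$$r_j=\epsilon_js_1=\sum_i(\epsilon_j\theta_i)\,e_i,\qquad \omega_0=\epsilon_1\cdots\epsilon_p\,s_p.$$
Let $\mathfrak a\subset S[e]$ be the ideal generated by the $r_j$. Then $s_{p-1}\mathfrak a=0$ in $\Lambda$, whereas
$$s_{p-1}\,\omega_0=\binom{2p-1}{p}\epsilon_1\cdots\epsilon_p\,y_1\cdots y_{2p-1}\neq0,$$
the binomial coefficient being $1$ modulo $p$. So $\omega_0\notin\mathfrak a$. On the other hand, since $\theta_iy_i=0$,
$$\frac{\partial\omega_0}{\partial e_i}=\pm\epsilon_1\cdots\epsilon_p\,\theta_i\,s_{p-1}=\pm\frac{\epsilon_p\theta_i}{(p-1)!}\,r_1\cdots r_{p-1}\ \in\ \mathfrak a.$$

Let $S'=S[z_\nu]/(z_\nu^p-a_\nu)$, where the $a_\nu$ are finitely many generators of the $\kappa$-algebra $S$. Then $S'$ is free over $S$, and $d:S'\to\Omega^1_{S'}$ kills $S$. Put
$$A=S'[x_1,\dots,x_{2p-1}]\Big/\Bigl(\sum_i(\epsilon_j\theta_i)\,x_i;\ 1\leqslant j\leqslant p\Bigr).$$
The assignment $e_i\mapsto dx_i$ defines a homomorphism $S[e]/\mathfrak a\to\Omega^\bullet_A$. It is injective, because so is its composition with
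$$\Omega^\bullet_A\lra\Omega^\bullet_{A/S'}\otimes_AA/(x)=S'\otimes_S\bigl(S[e]/\mathfrak a\bigr).$$
So the image $\omega\in\Omega^p_A$ of $\omega_0$ is nonzero. It is exact, since its coefficients are killed by $d$. Finally, $\iota\omega=\sum_i(\partial\omega_0/\partial e_i)\,\delta x_i=0$. \qed

\vskip .2cm

\noindent{\sl Proof of (b):} Let $\kappa$ be the quotient of $k$ by a maximal ideal containing $p$. For a $\kappa$-scheme, loops and forms over $k$ and over $\kappa$ are the same. So we may assume $k=\kappa$. For $p=2$ take $X=\mathbb A^1$ and apply Theorem \ref{smooth-thm} with $m=1$.

For odd $p$ take $A$ and $\eta$ from the lemma, and a point at which the germ of $d\eta$ is nonzero. The additive $(p-2)$-form $\tau(\eta)$ is closed, because $\iota d\eta=0$. Suppose that its class lies in the image of $\Hc^{p-1}(\tau)$ at this point. By Proposition \ref{invertible}, on an affine neighborhood we then have
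$$\iota(\eta-\eta')=d\theta+\delta\alpha,\qquad d\eta'=0,$$
where $\theta=0$ if $p=3$. Applying $d$ and using $\iota d\eta=0$, we get $\delta(\eta-\eta'-d\alpha)=0$. As $\delta$ is injective in degree $p-1$, the form $\eta=\eta'+d\alpha$ is closed on this neighborhood, a contradiction. \qed

\begin{rem}
Part (a) also holds for super-schemes of finite type. Its hypothesis makes $2$ invertible. One gives all algebras in Sections 1 and 2 an additional parity, and applies the sign rule to degree and parity separately. The operators $d,\delta,\iota,h,\mu$ preserve parity, so the formulas and proofs are unchanged.
\end{rem}

\begin{cor}
Let $n\geqslant2$. The maps $\Hc^i(\tau)$, $2\leqslant i\leqslant n$, are bijective for all $k$-schemes of finite type if and only if $(n+1)!$ is invertible in $k$. In particular, $\tau^{[2,3)}$ is a quasi-isomorphism for all such schemes if and only if $6$ is invertible in $k$, and $\tau:\Omega^{\geqslant2}_X\to\Add_X^{\geqslant1}[-1]$ is one for all of them if and only if $k$ is a $\mathbb Q$-algebra. \qed
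\end{cor}

\begin{thebibliography}{BDLR}

\bibitem[B]{B} N. Bourbaki, {\em Alg\`ebre, Chapitres 1 \`a 3}, Hermann, Paris, 1970.

\bibitem[BDLR]{BDLR} C. Brouder, N. V. Dang, C. Laurent-Gengoux, K. Rejzner, Properties of field functionals and characterization of local functionals, arXiv:1705.01937.

\bibitem[I]{I} L. Illusie, Complexe de de Rham--Witt et cohomologie cristalline, {\em Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 501--661.

\bibitem[KV]{KV} M. Kapranov, E. Vasserot, Supersymmetry and the formal loop space, arXiv:1005.4466.

\bibitem[KV1]{KV1} M. Kapranov, E. Vasserot, Vertex algebras and the formal loop space, arXiv:math/0107143.

\bibitem[KV3]{KV3} M. Kapranov, E. Vasserot, Formal loops III: Factorizing functions and the Radon transform, arXiv:math/0510476.

\bibitem[KV4]{KV4} M. Kapranov, E. Vasserot, Formal loops IV: Chiral differential operators, arXiv:math/0612371.

\bibitem[M]{M} M. Morrow, $K$-theory and logarithmic Hodge--Witt sheaves of formal schemes in characteristic $p$, arXiv:1512.04703.

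\bibitem[OZ]{OZ} D. Osipov, X. Zhu, The two-dimensional Contou-Carr\`ere symbol and reciprocity laws, arXiv:1305.6032.

\bibitem[TT]{TT} R. W. Thomason, T. Trobaugh, Higher algebraic $K$-theory of schemes and of derived categories, in {\em The Grothendieck Festschrift, Vol. III}, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
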